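\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lor}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\title[Lagrangians from Locality]{Lagrangians from Locality\\ in Algebraic Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

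\begin{document}

\begin{abstract}
Any polynomial interaction deforms the net of local observables of a free massive scalar field, to all orders of perturbation theory. This paper proves the converse. In spacetime dimension at least 2, every continuous, translation covariant, formal deformation of this net inside its quasilocal algebra is equivalent to the perturbative net of a Lagrangian. At each order, the Lagrangian is a polynomial in the field and finitely many of its derivatives. In dimension at least 3, a Poincar\'e covariant deformation comes from a Lorentz invariant Lagrangian.

No interacting field, S-matrix, operator product expansion or equation of motion is assumed. The result is a precise form, for nets of algebras, of the folk theorem that locality leaves no freedom in perturbation theory beyond the choice of a Lagrangian.

To first order, deformations are classified by local densities on solutions, modulo constants and divergences. The density arises as the obstruction to extending a distribution covariantly across the diagonal of configuration space.
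\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Nearly every model in particle physics is specified by a Lagrangian. The principles that such a model should obey are quantum mechanics, locality and covariance, and none of these mentions a Lagrangian. It is nevertheless widely believed that nothing is lost in perturbation theory: once all local terms are allowed in the Lagrangian, every theory consistent with the principles has been reached. Weinberg \cite{wei} formulated this belief for the S-matrix, without proof, and it is the basis of effective field theory.

Algebraic quantum field theory \cite{hk} is a natural place to test the belief, because it discards the fields as well as the Lagrangian. Only the algebras of observables measurable in regions of spacetime remain. The question is then whether the free net of algebras has any deformations other than those that come from a Lagrangian.

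The purpose of this paper is to answer that question for the massive scalar field on Minkowski spacetime. There are no others. The deformations considered are formal power series, they satisfy a continuity condition, and they move the local algebras around inside a fixed algebra of all local observables (Def.~\ref{Deformation}). Each of them is equivalent, to all orders, to the perturbative net of a local interaction (Thm.~\ref{Main}).

\subsection{Deformations of nets}
A net is a diagram of algebras, and the deformation theory of diagrams is due to Gerstenhaber and Schack \cite{gs}. Hawkins \cite{haw} applied it to quantum field theory. He assigned a second cohomology class to each interaction, and he showed that the perturbative net can be realized on the free algebras, with only the maps between them changed. This gives a map from interactions to deformations, but it does not determine the image.

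It is not obvious that the map should be onto. If locality is required only for wedges, then warped convolutions \cite{bls} give deformations that are not constructed from any local interaction. A deformation of a net also comes with no preferred field. Pointlike fields can be extracted from nets of von~Neumann algebras under suitable conditions \cite{fh,bos}, but those methods use positivity and norm estimates that formal power series do not have.

\subsection{Perturbation theory}
The known completeness results start from more than a net. Steinmann \cite{ste} begins with an interacting field and its retarded products, and Epstein and Glaser \cite{eg} begin with a causal S-matrix depending on a coupling function. In both cases the freedom at each order is found to be local. The underlying fact goes back to Epstein's theorem \cite{eps} that fields local relative to a free field are Wick polynomials. The cohomological classification of consistent interactions \cite{bh} starts from an action. Hollands \cite{hol} describes perturbations by a Hochschild cohomology of operator product expansions, so there the pointlike fields are part of the data.

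As far as I know, the deformations of the net itself have not been classified before, even to first order.

\subsection{From a net to a Lagrangian}
A first order deformation pushes a free observable $\varphi(u)$ slightly out of its local algebra. The displacement is detected by the commutator with an observable $\varphi(v)$ at spacelike separation. By locality, this commutator is symmetric in $u$ and $v$, so it looks like the second derivative of a functional $X$ of the Cauchy data. However, the kernels of $X$ are defined only where their arguments do not all coincide.

Suppose that these kernels are extended across the diagonal. Conjugation by $X$ then returns the time zero algebras to their free positions. What remains is a change in the Hamiltonian, and causality forces this to be supported on the diagonal. It is therefore the integral of a local density, which is minus the interaction.

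Two things have to be justified. The kernels must be tame enough to extend. Moreover, $X$ is a sharp time expression and is only a quadratic form, so it must be smoothed before it can act on the algebra.

\subsection{Notation and terminology}
The spacetime is $\R^d$ with $d\geq2$, and the mass is $m>0$. Points are written $x=(x^0,\vec x)$, and $\Sigma$ is the plane $x^0=0$. The causal future and past are $J^\pm$, and $J=J^+\cup J^-$. A \emph{double cone} is a set
\[
O(x,r):=\{y \mid |y^0-x^0|+|\vec y-\vec x|<r\}\ .
\]
Its closure is $K(x,r)$, and its \emph{base} is its intersection with the plane $y^0=x^0$. The letters $O$ and $K$ always denote open and closed double cones.

Two cases are treated together. The group $G$ is either the translation group or, if $d\geq3$, the connected Poincar\'e group. Its Lie algebra $\g$ consists of Killing vector fields, and $\lor$ is the Lorentz algebra. For a function $f$, write $gf:=f\circ g^{-1}$.

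A \emph{density} is a real polynomial $V$ in $\varphi$ and its partial derivatives, with constant coefficients. It is \emph{invariant} if $G$ is the translation group or $V$ is a Lorentz scalar. It is \emph{trivial} if there are densities $j^\mu$ such that $V-\partial_\mu j^\mu$ equals a fixed constant on all solutions of $(\Box+m^2)\varphi=0$. An \emph{interaction} is a formal series $\Lag=\sum_{n\geq1}\lambda^nV_n$ of invariant densities.

\subsection{Outline}
Section~\ref{Free} describes the free net and defines its deformations. Section~\ref{Nets} constructs the net of an interaction and checks that it fits the definition. The main step is in Section~\ref{Comparing}, where the difference between two deformations is reduced to a Lie algebra cocycle with values in local functionals. These cocycles are classified in Section~\ref{Local}, and the results are assembled in Section~\ref{Classification}.

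\section{The Free Field}
\label{Free}
\subsection{Observables}
Let $\E$ be the Fr\'echet space of smooth real solutions of $(\Box+m^2)\varphi=0$. Let $L\subset\E$ consist of the solutions with compactly supported Cauchy data, and let $L(O)$ consist of those whose data are compactly supported in the base of $O$. Write $\norm u_k$ for the $C^k$ norm of the data on $\Sigma$.

Let $\F$ be the space of continuous polynomial functions $F:\E\to\co$, and let $\partial_v$ be the derivative in the direction $v$. The \emph{kernels}
\[
F_j(v_1,\dots,v_j):=\partial_{v_1}\cdots\partial_{v_j}F(0)
\]
are symmetric, compactly supported distributions on $\Sigma^j$, with values in $(\co^2)^{\otimes j}$.

Say that $F$ is \emph{supported in} a compact subset of $\R^d$ if $\partial_vF=0$ for all $v\in L$ that vanish near that set. Let $\F(K)$ be the space of functionals supported in $K$. Equivalently, their kernels on the plane of the base of $K$ are supported in the base, in every variable. Let $\F(O):=\bigcup_{K\subset O}\F(K)$.

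For momenta $p_i$ on the two sheeted mass shell $M_+\cup M_-$, put
\[
\hat F_j(p):=F_j(e^{ip_1x},\dots,e^{ip_jx})\ .
\]
These functions are polynomially bounded and determine $F$. With $|\cdot|$ the Euclidean norm, define
\[
\norm F_{k,N}:=\sum_j\sup_p\,(1+|p|)^{-k}\,(1+|p_1+\dots+p_j|)^N\,|\hat F_j(p)|\ .
\]
\begin{definition}
$\F_k$ is the Banach space of $F\in\F(K(0,k))$ of degree at most $k$ with $\norm F_{k,0}<\infty$. Inside it, $\W_k$ is the Fr\'echet space on which $\norm F_{k,N}<\infty$ for all $N$. The \emph{quasilocal algebra} is $\W:=\bigcup_k\W_k$. Its local subalgebras are $\W(K):=\W\cap\F(K)$ and $\W(O):=\W\cap\F(O)$.
\end{definition}
I call $\F_k$ and $\W_k$ the \emph{stages} of $\F$ and $\W$. A linear map is \emph{continuous} if it maps each stage continuously into some stage. A family $T_g$ of continuous maps is \emph{smooth} if, for every stage, every $\ell$ and every bounded set of parameters, there is a stage into which $g\mapsto T_gF$ is $C^\ell$ for all $F$ in the first stage. By the Banach--Steinhaus theorem, a smooth family is equicontinuous on compact sets of parameters, its derivatives are continuous maps, and compositions of smooth families are smooth.

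The space $\W$ contains $V(f):=\int fV$ for any density $V$ and test function $f$. It also contains the linear fields
\[
\varphi(u):=\int_\Sigma(\dot u\varphi-u\dot\varphi)\ ,\qquad u\in L\ .
\]
A functional stands for its normal ordered quantization, so the product is given by Wick's theorem (with $\hbar=1$). That is, the Fourier kernels of $FF'$ are finite linear combinations of integrals
\begin{equation}
\label{Wick}
\int_{M_+^r}\hat F(p,-q)\,\hat F'(q,p')\,d\mu(q)\ ,
\end{equation}
where $\mu$ is the invariant measure. The involution is complex conjugation, and
\begin{equation}
\label{CCR}
[\varphi(u),F]=i\,\partial_uF\ .
\end{equation}

\begin{lem}
This product makes $\W$ a $*$-algebra and $\F$ a $\W$-bimodule. Products of stages are mapped continuously into stages, and a product of functionals supported in $K$ is supported in $K$.
\end{lem}
\begin{proof}
Write $\sum q$ for a total momentum. All of the $q_i$ have positive energy, so
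\[
1+|q|\leq C(1+|p'|)\bigl(1+|{\textstyle\sum q+\sum p'}|\bigr)\ .
\]
If $F'\in\W_k$, then its decay makes \eqref{Wick} converge, at the cost of a fixed power of $1+|p'|$. The same holds with the factors exchanged. If both factors are in $\W_k$, then the remaining decay and
\[
1+|{\textstyle\sum p+\sum p'}|\leq\bigl(1+|{\textstyle\sum p-\sum q}|\bigr)\bigl(1+|{\textstyle\sum q+\sum p'}|\bigr)
\]
bound $\norm{FF'}_{k',N}$ for all $N$, with $k'$ independent of $N$. The kernels of the product are thus tempered distributions. The statement about supports holds because $\partial_v$ is a derivation. Associativity follows from Fubini's theorem.
\end{proof}

\begin{lem}
\label{Dense}
Let $F\in\W(K)$, and let $U$ be a neighborhood of the base of $K$ in its plane. In some stage, $F$ is a limit of polynomials in fields $\varphi(u)$ whose data are supported in $U$. In particular, $F$ commutes with any $F'\in\F$ such that $\partial_uF'=0$ for all of these $u$.
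\end{lem}
\begin{proof}
Mollify each argument of the kernels in space. This multiplies $\hat F_j$ by $\prod_i\hat\rho(\eps\vec p_i)$, which differs from $1$ by at most $C\eps|p|$. So, if $F\in\W_k$, then the mollified functionals converge to $F$ in $\W_{k+1}$. Their kernels are smooth, and are therefore limits of sums of products of test functions. The last statement follows from \eqref{CCR} and continuity of the product.
\end{proof}
Thus $O\mapsto\W(O)$ is a local net. This is the \emph{free net}.

The group $G$ acts by $(\tau_gF)(\varphi):=F(\varphi\circ g)$. This is a smooth family on both $\F$ and $\W$. For translations this is clear, since $\hat F_j$ is multiplied by a phase depending on $\sum p$. Lorentz transformations also require bounds on the momentum derivatives of $\hat F_j$. These are polynomially bounded because the kernels have compact support, and interpolation on unit balls shows that they inherit the rapid decay in $\sum p$. Note also that for $F\in\F$ and a test function $\rho$,
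\begin{equation}
\label{Smear}
\int_{\R^d}\rho(a)\,\tau_aF\,da\in\W\ .
\end{equation}

\subsection{Derivations}
\begin{definition}
An \emph{extended functional} $X$ is a sequence of real symmetric distributions $X_j$ on $\Sigma^j$, for $j\geq1$, with the following property. Over any bounded set of values of the first argument, only finitely many $X_j$ are nonzero, and their supports are bounded. It is \emph{local} if each $X_j$ is supported on the diagonal $y_1=\dots=y_j$. Let $\Hl$ be the space of local functionals.
\end{definition}
Multiplying the Cauchy data by a cutoff $\chi$ turns $X$ into an element $X^\chi\in\F$. By Lemma~\ref{Dense}, $\ad_XF:=i[X^\chi,F]$ does not depend on $\chi$ once $\chi=1$ on a large enough ball. The same ball works for all $F$ in a given stage. By \eqref{CCR}, $\ad_X\varphi(u)=\partial_uX$.

\begin{lem}
\label{Derivations}
The map $X\mapsto\ad_X$ is a bijection from extended functionals to continuous $*$-derivations $\W\to\F$. The functional $X$ is local if and only if $\ad_X\varphi(u)\in\F(O)$ whenever $O$ is based on $\Sigma$ and $u\in L(O)$.
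\end{lem}
\begin{proof}
Let $Y$ be such a derivation. Because $[\varphi(u),\varphi(v)]$ is a scalar, $\partial_vY\varphi(u)=\partial_uY\varphi(v)$. Therefore
\[
X_j(u_1,\dots,u_j):=\partial_{u_2}\cdots\partial_{u_j}Y\varphi(u_1)\big|_{\varphi=0}
\]
is symmetric. By continuity of $Y$ and the kernel theorem, this is an extended functional. It is the only one for which $\ad_X$ agrees with $Y$ on linear fields, and then $\ad_X=Y$ by Lemma~\ref{Dense}. The last statement follows by taking $O$ small.
\end{proof}
Let $D_\xi$ be the derivative of $\tau$ along $\xi\in\g$. A Killing field acts on Cauchy data by a differential operator, so $D_\xi$ acts on extended functionals and preserves $\Hl$. It satisfies $[D_\xi,\ad_X]=\ad_{D_\xi X}$.

\subsection{Deformations}
\begin{definition}
\label{Deformation}
A \emph{deformation} of the free net consists of $\lambda$-adically closed, unital $*$-subalgebras $\A(O)\subset\W[[\lambda]]$ over $\co[[\lambda]]$, and an action $\alpha$ of $G$ on $\W[[\lambda]]$ by $\co[[\lambda]]$-linear $*$-automorphisms, such that:
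\begin{itemize}
\item[(D1)] If $O\subset O'$, then $\A(O)\subset\A(O')$. Algebras of spacelike separated double cones commute.
\item[(D2)] For translations, $\alpha_a\A(O)=\A(O+a)$. If $A\in\A(O)$, $\overline O\subset O'$ and $n\geq1$, then $\alpha_gA\in\A(O')+\lambda^n\W[[\lambda]]$ for all $g$ close enough to the identity.
\item[(D3)] Modulo $\lambda$, $\A(O)$ equals $\W(O)$ and $\alpha$ equals $\tau$. If $\lambda A\in\A(O)$, then $A\in\A(O)$.
\item[(D4)] The coefficients of $\alpha_g$ are smooth families. For one double cone $O_0$ based on $\Sigma$, there is a linear map $\Phi:L(O_0)\to\A(O_0)$ with $\Phi(u)\equiv\varphi(u)$ mod $\lambda$, each coefficient of which is continuous from the norms $\norm\cdot_k$ into a stage of $\W$.
\end{itemize}
An \emph{equivalence} is a $*$-automorphism $\gamma=\id+\sum_{n\geq1}\lambda^n\gamma_n$ of $\W[[\lambda]]$, with each $\gamma_n$ continuous, that carries one net and action to the other.
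\end{definition}
Conditions (D1) and (D2) are the Haag--Kastler axioms. For Lorentz transformations, (D2) asks less than the usual geometric action. Condition (D3) says that the deformation is flat, so no observables are gained or lost, and (D4) says that it is continuous. The image of a deformation under any $\gamma$ as above is again a deformation.

\begin{remark}
The map $\Phi$ is not a field. It is given for just one region, and $\Phi(u)$ need not be localized in anything smaller than $O_0$, however small the support of $u$ is.
\end{remark}

\section{Lagrangian Nets}
\label{Nets}
Fix a system of time-ordered products as constructed by Epstein and Glaser \cite{eg}; see also \cite{bf,due}. For an interaction $\Lag$ and a real test function $f$, this gives a formal S-matrix $S(f)$. I need these standard properties.
\begin{itemize}
\item[(S1)] $S(f)=1+i\Lag(f)+\dots$, where the term of order $k$ in $f$ is the value of a $k$-linear map on $(\Lag,\dots,\Lag)$.
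\item[(S2)] $S(f)$ is unitary, and $\tau_gS(f)=S(gf)$ for $g\in G$.
\item[(S3)] If $\Supp f_1\cap J^-(\Supp f_3)=\emptyset$, then
\[
S(f_1+f_2+f_3)=S(f_1+f_2)S(f_2)^{-1}S(f_2+f_3)\ .
\]
\item[(S4)] Each coefficient of $S(f)$ is a finite sum of functionals of the form $\int t(x_1,\dots,x_k)\prod_if(x_i)W_i(x_i)$, where $t$ is a translation invariant distribution and the $W_i$ are densities.
\end{itemize}
In (S4), integrating first over the common translation of the $x_i$ gives rapid decay in the total momentum. The order of $t$ is finite on compact sets. So, for $f$ supported in a fixed compact set, each coefficient of $S(f)$ is a continuous polynomial in $f$ with values in a fixed stage of $\W$. It is supported in $\Supp f$.

The construction below is that of Hawkins \cite[\S5.2]{haw}, who introduced the smoothed Cauchy surfaces used in it and showed that it agrees with the algebraic adiabatic limit \cite{bf}. I give the proofs here, because I need control of supports and norms.

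\subsection{Changing the Cauchy surface}
Fix a smooth function $\theta$ of $x^0$ that equals $0$ for $x^0\leq-1$ and $1$ for $x^0\geq1$. Let $\theta_{t,\eps}(x):=\theta((x^0-t)/\eps)$. A \emph{switching function} is a transform of some $\theta_{t,\eps}$ by an element of $G$.

\begin{lem}
\label{Beta}
For switching functions $\vartheta,\vartheta'$ and $F\in\W(K)$,
\[
\beta_{\vartheta,\vartheta'}F:=\Ad\bigl[S(\vartheta w)^{-1}S(\vartheta'w)\bigr]F
\]
is independent of the test function $w$, provided that $w=1$ on a large enough compact set. More precisely, let $K^+$ contain $K$ in its interior, and put
\[
T:=\Supp\vartheta\cup\Supp\vartheta',\quad C:=K^+\cup(J^-K^+\cap T),\quad N:=J^+C\cap\Supp(\vartheta-\vartheta')\ .
\]
Then $\beta_{\vartheta,\vartheta'}F$ is supported in any double cone whose interior contains $K^+\cup N\cup(J^-N\cap T)$.
\end{lem}
\begin{proof}
Let $Z(f,\chi):=S(f)^{-1}S(f+\chi)$. By (S3), this is unchanged when $f$ is altered away from $J^-(\Supp\chi)$. It is therefore supported in any compact neighborhood of $\Supp\chi\cup(J^-(\Supp\chi)\cap\Supp f)$.

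The sets $C$ and $N$ are compact. Put $f=\vartheta w$, and split $(\vartheta'-\vartheta)w=\chi_1+\chi_2$, where $\chi_1$ is independent of $w$ and supported close to $N$, and $\Supp\chi_2$ misses $J^+C$. Then
\[
S(\vartheta w)^{-1}S(\vartheta'w)=Z(f,\chi_1)\,Z(f+\chi_1,\chi_2)\ .
\]
The set $J^-(\Supp\chi_2)\cap T$ misses $J(K^+)$, since otherwise $\Supp\chi_2$ would meet $J^+C$. So, the second factor commutes with $F$ by Lemma~\ref{Dense}. The first factor is independent of $w$ and has the stated support.
\end{proof}
Extend $\beta_{\vartheta,\vartheta'}$ linearly over $\co[[\lambda]]$. It follows that this is a $*$-automorphism of $\W[[\lambda]]$, and that
\[
\beta_{\vartheta,\vartheta'}\beta_{\vartheta',\vartheta''}=\beta_{\vartheta,\vartheta''}\ ,\qquad \tau_g\beta_{\vartheta,\vartheta'}\tau_g^{-1}=\beta_{g\vartheta,g\vartheta'}\ .
\]
For parallel switching functions there is a sharper bound on the support. In the next lemma, fix $\vec x$ and write $K_{t,r}:=K((t,\vec x),r)$.

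\begin{lem}
\label{Speed}
If $\eps_1,\eps_2\leq\eps$, then $\beta_{\theta_{s,\eps_1},\theta_{t,\eps_2}}$ maps $\W(K_{t,r})$ into $\W(K_{s,r+|s-t|+10\eps})[[\lambda]]$.
\end{lem}
\begin{proof}
First, let $f$ be supported in $t_1\leq y^0\leq t_2$, and let $F\in\W(K_{t_1,r})$. The function $\ell(y):=|\vec y-\vec x|-r-(y^0-t_1)$ does not increase along future directed causal curves. Split $f=f_1+f_2+f_3$, with supports in $\{\ell<2\eta\}$, $\{\eta<\ell<4\eta\}$ and $\{\ell>3\eta\}$. Then (S3) applies, and its last two factors commute with $F$. Letting $\eta\to0$ shows that $\Ad S(f)F$ is supported in $K_{t_2,r+t_2-t_1}$. The time reversed argument shows that $\Ad S(f)^{-1}$ maps $\W(K_{t_2,r})$ into $\W(K_{t_1,r+t_2-t_1})[[\lambda]]$.

Now let $t_*=\max(s,t)$. By (S3), the function $w$ in Lemma~\ref{Beta} may be cut off between the times $t_*+2\eps$ and $t_*+3\eps$. Apply the first bound to $\theta_{t,\eps_2}w$ and the second to $\theta_{s,\eps_1}w$. The support passes through
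\[
K_{t-\eps,\,r+\eps}\ ,\qquad K_{t_*+3\eps,\,r+t_*-t+5\eps}\ ,\qquad K_{s-\eps,\,r+|s-t|+9\eps}\ ,
\]
and the last of these lies in $K_{s,r+|s-t|+10\eps}$.
\end{proof}

\subsection{The net of an interaction}
\begin{definition}
For $O=O(x,r)$ and $0<\eps<r/11$, let
\[
\A_\eps(O):=\beta_{\theta,\theta_{x^0,\eps}}\bigl(\W(K(x,r-11\eps))[[\lambda]]\bigr)\ .
\]
The \emph{Lagrangian net} $\A^\Lag(O)$ is the $\lambda$-adic closure of $\bigcup_\eps\A_\eps(O)$. The action is $\alpha^\Lag_g:=\beta_{\theta,g\theta}\tau_g$.
\end{definition}

\begin{thm}
\label{Existence}
$(\A^\Lag,\alpha^\Lag)$ is a deformation, and any double cone based on $\Sigma$ can serve as $O_0$. For $O$ in a bounded region, all coefficients of all elements of $\A^\Lag(O)$ are supported in a fixed double cone.
\end{thm}
\begin{proof}
If $O\subset O'$ and $\eps'\leq\eps/11$, then Lemma~\ref{Speed} gives $\A_\eps(O)\subset\A_{\eps'}(O')$. So, the union is directed and the net is isotone. Two spacelike separated double cones can be enlarged to ones with disjoint bases in a common plane. The same $\beta$ then applies to both, and their algebras commute. This is (D1). Each $\A_\eps(O)$ is closed under division by $\lambda$, which gives (D3). The last statement of the theorem follows from Lemma~\ref{Speed}.

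The identities for $\beta$ show that $\alpha^\Lag$ is an action and that the net is translation covariant. Modulo $\lambda^n$, any $A\in\A^\Lag(O(x,r))$ equals $\beta_{\theta,\vartheta}F$, where $\vartheta=\theta_{x^0,\eps}$ with $\eps$ as small as desired, and $F$ is supported in $K(x,r)$. Then
\[
\alpha^\Lag_gA\equiv\beta_{\theta,\vartheta}\,\beta_{\vartheta,g\vartheta}\,\tau_gF\ .
\]
For $g$ near the identity, Lemma~\ref{Beta} with $K^+=K(x,r+2\eps)$ shows that $\beta_{\vartheta,g\vartheta}\tau_gF$ is supported in $K(x,r+15\eps)$. The right side is thus in $\A_\eps(O(x,r+26\eps))$. This gives (D2).

Smoothness of $\alpha^\Lag$ follows from the continuity of $S$. For $\Phi$, take a dyadic partition of unity $\chi_j$ on the base of $O_0$, with $\chi_j$ supported at distance comparable to $2^{-j}$ from the boundary. Let $\eps_j$ be a small enough constant times $2^{-j}$, and put
\[
\Phi(u):=\sum_j\beta_{\theta,\theta_{0,\eps_j}}\varphi(\chi_ju)\ ,
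\]
where $\chi_j$ multiplies the Cauchy data. The sum is finite and lies in $\A^\Lag(O_0)$. A given coefficient of the $j$th term lies in a stage independent of $j$, and each seminorm of it is at most $C2^{jM}\norm{\chi_ju}_M$ for some $M$. Because $u$ vanishes near the boundary, Taylor's theorem gives $\norm{\chi_ju}_M\leq C2^{-j(M+1)}\norm u_{2M+1}$. Summing over $j$ gives (D4).
\end{proof}

\section{Comparing Deformations}
\label{Comparing}
\subsection{The difference cocycle}
Say that two deformations \emph{agree to order $n$} if their algebras and actions coincide modulo $\lambda^n$. Throughout this section, $(\A,\alpha)$ is a deformation that agrees to order $n\geq1$ with a Lagrangian deformation $(\A',\alpha')$.

Given $F\in\W(O)$, choose $A\in\A(O)$ and $A'\in\A'(O)$ with $A\equiv F$ mod $\lambda$ and $A\equiv A'$ mod $\lambda^n$. Define $\delta_OF$ and $c_g$ by
\[
A\equiv A'+\lambda^n\delta_OF\ ,\qquad \alpha_g\equiv(\id+\lambda^nc_g)\,\alpha'_g\pmod{\lambda^{n+1}}\ .
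\]

\begin{lem}
\label{Cocycle}
The class of $\delta_OF$ modulo $\W(O)$ is well defined, linear in $F$, and compatible with the involution. The $c_g$ are a smooth family of $*$-derivations, with $c_{gh}=c_g+\tau_gc_h\tau_g^{-1}$. Moreover:
\begin{itemize}
\item[(C1)] If $O\subset O'$, then $\delta_{O'}F\equiv\delta_OF$ mod $\W(O')$.
\item[(C2)] If $F_i\in\W(O_i)$ and $O_1,O_2$ are spacelike separated, then
\[
[\delta_{O_1}F_1,F_2]+[F_1,\delta_{O_2}F_2]=0\ .
\]
\item[(C3)] If $g$ is a translation and $O'=gO$, or if $\overline O\subset O'$ and $g$ is close enough to the identity, then
\[
\delta_{O'}(\tau_gF)\equiv\tau_g\delta_OF+c_g(\tau_gF)\mod\W(O')\ .
\]
\end{itemize}
If $\delta$ and $c$ vanish, then the deformations agree to order $n+1$.
\end{lem}
\begin{proof}
Let $\tilde A,\tilde A'$ be other choices. By (D3), $A-\tilde A=\lambda A_1$ with $A_1\in\A(O)$. Choose $A_1'\in\A'(O)$ with $A_1'\equiv A_1$ mod $\lambda^n$. Then
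\[
(A-A')-(\tilde A-\tilde A')\equiv\lambda A_1'-A'+\tilde A'\pmod{\lambda^{n+1}}\ .
\]
The right side is in $\A'(O)$ and is divisible by $\lambda^n$. By (D3), its coefficient of $\lambda^n$ is in $\W(O)$, so the class is well defined. The listed properties are the terms of order $\lambda^n$ in the differences of the corresponding identities for $\A$ and $\A'$. Finally, if $\delta_OF\in\W(O)$, then it can be lifted to either net and absorbed into $A$ or $A'$.
\end{proof}

I call $(\delta,c)$ the \emph{difference cocycle}. It is additive when three deformations are compared. It is a \emph{coboundary} if there is a continuous $*$-derivation $Y:\W\to\W$ with
\[
\delta_OF\equiv YF\mod\W(O)\ ,\qquad c_g=Y-\tau_gY\tau_g^{-1}\ .
\]
This holds precisely when $\exp(-\lambda^nY)$ carries $\A$ to a deformation that agrees with $\A'$ to order $n+1$.

\subsection{Extension across the diagonal}
It is easier to solve the first of these equations on $\Sigma$ alone, and with values in $\F$.
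\begin{definition}
A \emph{primitive} of $(\delta,c)$ is a continuous $*$-derivation $Y:\W\to\F$ such that
\[
\delta_O\varphi(u)\equiv Y\varphi(u)\mod\F(O)
\]
whenever $O$ is based on $\Sigma$ and $u\in L(O)$.
\end{definition}

Let $O$ and $O'$ have disjoint bases in $\Sigma$. For $u\in L(O)$ and $v\in L(O')$, define
\[
B(u,v):=\partial_v\,\delta_O\varphi(u)\ .
\]
This is unambiguous, because $\partial_v$ annihilates $\W(O)$. It is real. By (C1), it does not change when $O$ is shrunk. By (C2) and \eqref{CCR}, it is symmetric in $u$ and $v$.

\begin{lem}
\label{Estimate}
Let $O$ and $O'$ be translates of $O_0$ with disjoint bases in $\Sigma$, and let $O$ range over a bounded region. There are $k$ and $C$ such that $B(u,v)\in\F_k$ and
\[
\norm{B(u,v)}_{k,0}\leq C\norm u_k\norm v_k\ ,
\]
and such that $B(u,v)=0$ when $v$ vanishes near $K(0,k)$.
\end{lem}
The bases are allowed to touch, and the constants do not depend on the distance between the supports of $u$ and $v$.
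\begin{proof}
Write $O=O_0+a$ and $O'=O_0+b$. Let $\Phi$ and $\Phi'$ be the maps in (D4) for the two nets, and put
\[
A:=\alpha_a\Phi\bigl(u(\cdot+a)\bigr)\in\A(O)\ ,\qquad A'':=\alpha'_b\Phi'\bigl(v(\cdot+b)\bigr)\in\A'(O')\ .
\]
Choose $A'\in\A'(O)$ with $A'\equiv A$ mod $\lambda^n$. The coefficients of $A$ up to $\lambda^n$ lie in a fixed stage, and those of $A'$ have bounded support by Theorem~\ref{Existence}. So, $\delta_O\varphi(u)$ is supported in a fixed double cone. This proves the last claim, and it means that $b$ can be restricted to a bounded set.

Because $A'$ commutes with $A''$,
\[
[A,A'']\equiv\lambda^n[\delta_O\varphi(u),\varphi(v)]=-i\lambda^nB(u,v)\pmod{\lambda^{n+1}}\ .
\]
The coefficient of $\lambda^n$ on the left is a finite sum of products of coefficients of $A$ and $A''$. The bound follows from (D4), equicontinuity in $a$ and $b$, and continuity of the product.
\end{proof}

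\begin{lem}
\label{Primitive}
A primitive exists. Any two differ by $\ad_Z$ with $Z\in\Hl$.
\end{lem}
\begin{proof}
Let $r_0$ be the radius of $O_0$. If $y_1,y_2\in\Sigma$ and $\eps\leq\min(|y_1-y_2|/4,r_0/2)$, then the balls of radius $\eps$ about $y_1$ and $y_2$ lie in disjoint translates of the base of $O_0$. To see this, put the centers on the line through $y_1$ and $y_2$, at distance $r_0-2\eps$ beyond these points. So, for $j\geq2$, Lemma~\ref{Estimate} and the kernel theorem show that
\begin{equation}
\label{Kernel}
X_j(u_1,\dots,u_j):=\partial_{u_3}\cdots\partial_{u_j}B(u_1,u_2)\big|_{\varphi=0}
\end{equation}
defines a distribution on the open set $\{y_1\neq y_2\}\subset\Sigma^j$. Permuting the arguments gives a distribution on each set $\{y_i\neq y_l\}$.

These agree on overlaps. Near a point with $y_1\neq y_2$ and $y_1\neq y_3$, we have $\partial_{u_3}B(u_1,u_2)=\partial_{u_2}B(u_1,u_3)$, because both are derivatives of $\delta\varphi(u_1)$. Together with the symmetry of $B$, this settles any two pairs that share an index. If $y_1\neq y_2$ and $y_3\neq y_4$, then $y_3$ differs from $y_1$ or from $y_2$, so a third pair links the two. Thus $X_j$ is a real symmetric distribution on the complement of the diagonal. At every point of this complement, $y_1$ differs from some other argument. Lemma~\ref{Estimate} therefore gives the support and finiteness properties of an extended functional.

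Next, work in a bounded part of $\Sigma^j$. Let $\psi$ be supported in a small ball of radius $\eps$, where $\eps$ is a fixed small multiple of the distance from the ball to the diagonal. Expand $\psi$ in a Fourier series on a cube of side comparable to $\eps$, and multiply by a cutoff in each variable. Applying Lemma~\ref{Estimate} term by term, with a pair of arguments that are far apart relative to $\eps$, gives
\[
|X_j(\psi)|\leq C\eps^{-M}\norm\psi_{C^M}\ ,
\]
where $C$ and $M$ do not depend on the ball.

Now let $\psi$ be any test function in this bounded part that vanishes near the diagonal. Cut it up with a Whitney partition of unity subordinate to such balls. By Taylor's theorem, a piece of size $\eps$ has $C^M$ norm at most $C\eps^{M'-M}\norm\psi_{C^{M'}}$ for any $M'\geq M$. The number of pieces of size about $\eps$ is bounded by a power of $1/\eps$. For $M'$ large, this gives
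\[
|X_j(\psi)|\leq C\norm\psi_{C^{M'}}\ .
\]
By the Hahn--Banach theorem, $X_j$ extends locally across the diagonal. (This is the classical criterion for extending a distribution; see \cite{mal}.)

Patch the local extensions with a partition of unity in $y_1$, using the zero extension wherever $X_j$ vanishes. Then symmetrize, take the real part, and set $X_1=0$. The result is an extended functional $X$.

Let $O$ be based on $\Sigma$ and $u\in L(O)$. Choose a smaller concentric $O_1$ with $u\in L(O_1)$. If the data of $v$ are supported outside the closed base of $O_1$, then cutting $u$ and $v$ into small pieces and using \eqref{Kernel} gives $\partial_v\delta_{O_1}\varphi(u)=\partial_v\partial_uX$. So, $\delta_{O_1}\varphi(u)-\partial_uX\in\F(\overline{O_1})$, and $\ad_X$ is a primitive. The last statement is Lemma~\ref{Derivations}.
\end{proof}

\subsection{The local cocycle}
Given a primitive $Y$, define derivations $\W\to\F$ by
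\[
\tilde c_g:=c_g-Y+\tau_gY\tau_g^{-1}\ .
\]
This is again a smooth cocycle on $G$. By Lemma~\ref{Derivations}, its derivative at the identity along $\xi\in\g$ is $\ad_{h_\xi}$ for an extended functional $h_\xi$. The cocycle identity becomes
\begin{equation}
\label{Lie}
D_\xi h_\eta-D_\eta h_\xi+h_{[\xi,\eta]}=0\ ,
\end{equation}
where the bracket is that of vector fields.

\begin{lem}
\label{Class}
Each $h_\xi$ is local, and the class $[h]\in H^1(\g,\Hl)$ does not depend on $Y$. This class vanishes if and only if $(\delta,c)$ is a coboundary.
\end{lem}
\begin{proof}
Let $O$ be based on $\Sigma$ and $u\in L(O)$. Choose concentric $O_1,O_2$ with $u\in L(O_1)$, $\overline{O_1}\subset O_2$ and $\overline{O_2}\subset O$. For $g$ near the identity, $\tau_g\varphi(u)=\varphi(gu)$ with $gu\in L(O_2)$, and (C3) gives
\[
\tilde c_g\varphi(gu)\equiv(\delta_{O_2}-Y)\varphi(gu)-\tau_g(\delta_{O_1}-Y)\varphi(u)\mod\F(O_2)\ .
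\]
Both terms on the right are in $\F(O_2)$. Differentiating at the identity, where $\tilde c$ vanishes, gives $\ad_{h_\xi}\varphi(u)\in\F(\overline{O_2})$. So, $h_\xi$ is local.

Adding $\ad_Z$ to $Y$ adds $D_\xi Z$ to $h_\xi$, so the class is well defined. If $(\delta,c)$ is the coboundary of $Y$, then $Y$ is a primitive with $\tilde c=0$.

Conversely, suppose that $[h]=0$, and choose the primitive $Y=\ad_X$ so that $h=0$. Because $G$ is connected, $\tilde c=0$, and so $c_g=Y-\tau_gY\tau_g^{-1}$. Average this over translations against a test function $\rho$ of integral $1$. For $F$ in a given stage, and a large enough cutoff $\chi$,
\[
YF=\int\rho(a)\,c_aF\,da+i\Bigl[\int\rho(a)\,\tau_aX^\chi\,da\,,\,F\Bigr]\ .
\]
By \eqref{Smear}, both terms are continuous maps into $\W$. Thus $Y$ is a continuous derivation of $\W$ itself.

By (C3) for translations, $(\delta_O-Y)\varphi(v)\in\W(O)$ now holds for every $O$ and $v\in L(O)$, whether or not $O$ is based on $\Sigma$. Finally, let $F\in\W(O)$, and choose a smaller concentric $O_1$ with $F\in\W(O_1)$. Let $v\in L(O')$, where the base of $O'$ is in the same plane and misses that of $O_1$. Because $Y$ is a derivation, (C2) gives
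\[
[(\delta_{O_1}-Y)F,\varphi(v)]=-[F,(\delta_{O'}-Y)\varphi(v)]=0\ .
\]
These $v$ span all solutions in $L$ that vanish near $\overline{O_1}$. Therefore $(\delta_{O_1}-Y)F\in\W(\overline{O_1})\subset\W(O)$.
\end{proof}

For a density $V$, define local functionals
\[
h^V_\xi:=-\int_\Sigma\xi^0\,V\,d\vec x\ ,
\]
discarding any term that does not depend on the field.

\begin{lem}
\label{Variation}
If $V$ is invariant, then $\A^{\Lag+\lambda^nV}$ agrees with $\A^\Lag$ to order $n$, and the class of their difference cocycle is $[h^V]$.
\end{lem}
\begin{proof}
Write $\ad V(f)$ for $i[V(f),\,\cdot\,]$, with $f$ cut off outside a large compact set. By (S1), adding $\lambda^nV$ to the interaction adds $i\lambda^nV(f)$ to $S(f)$, modulo $\lambda^{n+1}$. It therefore adds $\lambda^n\ad V(\vartheta'-\vartheta)$ to $\beta_{\vartheta,\vartheta'}$. For $O$ based on $\Sigma$ and small $\eps$, this gives
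\[
\delta_OF=\ad V(\theta_{0,\eps}-\theta)F\ ,\qquad c_g=\ad V(g\theta-\theta)\ .
\]
(The first formula is the cocycle of \cite[\S4]{haw}.)

Let $1_+$ be the characteristic function of $x^0>0$, and put $Y:=\ad V(1_+-\theta)$. This is a continuous derivation into $\F$. It is a primitive, because $\theta_{0,\eps}-1_+$ is supported within $\eps$ of $\Sigma$. Then $\tilde c_g=\ad V(g1_+-1_+)$, whose derivative along $\xi$ is $\ad_{h^V_\xi}$.
\end{proof}

\section{Local Functionals}
\label{Local}
It remains to compute $H^1(\g,\Hl)$. For this it is convenient to use differential forms whose coefficients are densities multiplied by polynomials in $x$, evaluated on solutions. A $(d-1)$-form $\kappa$ of this kind defines a local functional $I(\kappa):=\int_\Sigma\kappa$, and $I$ vanishes on exact forms. With $\omega:=V\,d^dx$, we have $h^V_\xi=-I(\iota_\xi\omega)$.

The Lie derivative of $\kappa$ along $\xi$ is the sum of two terms. One comes from varying $\varphi$ by $\xi^\mu\partial_\mu\varphi$. Denote the other by $\xi\diamond\kappa$. On forms with no explicit dependence on $x$, the operation $\xi\diamond$ vanishes for translations, and for $\xi\in\lor$ it is the usual action on tensor indices. Cartan's formula gives
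\begin{equation}
\label{Cartan}
D_\xi I(\kappa)=I(\iota_\xi d\kappa)-I(\xi\diamond\kappa)\ .
\end{equation}
For a form of top degree, $\iota_\xi d\iota_\eta\omega-\iota_\eta d\iota_\xi\omega-\iota_{[\xi,\eta]}\omega$ is exact. Also, $\xi\diamond\iota_\eta\omega=\iota_{[\xi,\eta]}\omega+\iota_\eta(\xi\diamond\omega)$. Together with \eqref{Cartan}, these give
\begin{equation}
\label{Equivariance}
D_\xi h^V_\eta-D_\eta h^V_\xi+h^V_{[\xi,\eta]}=h_\xi^{\eta\diamond V}-h_\eta^{\xi\diamond V}\ .
\end{equation}
In particular, $h^V$ is a cocycle if $V$ is invariant.

\subsection{Translations}
\begin{lem}
\label{Translations}
Every cocycle of the translation algebra with values in $\Hl$ is cohomologous to some $h^V$. On translations, $h^V$ is a coboundary if and only if $V$ is trivial. Every translation invariant element of $\Hl$ is $I(\kappa)$ for a form $\kappa$ with no explicit dependence on $x$, such that $d\kappa$ is constant on solutions.
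\end{lem}
\begin{proof}
Each kernel of a local functional can be written uniquely as
\[
\sum_\nu z_{j,\nu}(y_1)\,\partial^\nu\delta(y_2-y_1,\dots,y_j-y_1)\ ,
\]
where only finitely many of the distributions $z_{j,\nu}$ are nonzero on any bounded set. Spatial translations act on the coefficients $z_{j,\nu}$ alone.

By \eqref{Lie}, the coefficients of the spatial components of a cocycle are closed 1-forms on $\Sigma$. Choose primitives for them, normalized to vanish on a fixed test function of integral $1$. Such a primitive vanishes on any large ball on which its 1-form vanishes. So, after symmetrization, the primitives define an element of $\Hl$. Subtracting its coboundary makes the spatial components zero. By \eqref{Lie}, the time component is then invariant under spatial translations. Its coefficients are constants, and only finitely many are nonzero. It is therefore $-\int_\Sigma V$ for some density $V$.

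If $V$ is trivial, then $\omega=d\kappa$ up to a constant, and \eqref{Cartan} gives $h^V_\eta=-D_\eta I(\kappa)$ for translations $\eta$.

Conversely, suppose that $h^V_\eta=D_\eta Z$ for all translations $\eta$. Then $Z$ is invariant under spatial translations, so $Z=\int_\Sigma z$ for a density $z$, and $\int_\Sigma(V+\partial_0z)=0$ in $\Hl$. Use the field equation to write $V+\partial_0z$ as a polynomial in the Cauchy data and their spatial derivatives. Its variational derivatives vanish, so by the usual homotopy formula \cite{olv} it is a constant plus a spatial divergence. Thus $V$ is trivial. The case $V=0$ gives the last statement.
\end{proof}

\subsection{Lorentz transformations}
\begin{lem}
\label{Cohomology}
The map $V\mapsto[h^V]$ identifies $H^1(\g,\Hl)$ with the space of invariant densities modulo those that are trivial.
\end{lem}
\begin{proof}
For translations this is Lemma~\ref{Translations}. So, let $G$ be the Poincar\'e group. Since $d\geq3$, the Lie algebra $\lor$ is semisimple.

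First, any cocycle $k$ that vanishes on translations is a coboundary. Indeed, by \eqref{Lie} its values are translation invariant, so they have the form $I(\kappa)$ described in Lemma~\ref{Translations}. For these, \eqref{Cartan} gives $D_\xi I(\kappa)=-I(\xi\diamond\kappa)$. They therefore generate a finite dimensional $\lor$-module of translation invariant elements. By Whitehead's lemma, $k$ is the coboundary of an element of this module. With Lemma~\ref{Translations}, this shows that for invariant $V$, $[h^V]=0$ if and only if $V$ is trivial.

Now let $h$ be any cocycle. After subtracting a coboundary, $h=h^V$ on translations, for some density $V$. Let $\xi\in\lor$, and let $\eta$ be a translation. Then $[\xi,\eta]$ is a translation, and subtracting \eqref{Equivariance} from \eqref{Lie} gives
\[
h_\eta^{\xi\diamond V}=-D_\eta(h_\xi-h^V_\xi)\ .
\]
By Lemma~\ref{Translations}, $\xi\diamond V$ is trivial. The densities are a direct sum of finite dimensional $\lor$-modules, and the trivial ones form a submodule. By complete reducibility, $V$ differs from a Lorentz scalar $V_0$ by a trivial density. So, $h-h^{V_0}$ is cohomologous to a cocycle that vanishes on translations, and hence is a coboundary.
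\end{proof}

\section{Classification}
\label{Classification}
The lemmas of the last two sections now give the main result.

\begin{thm}
\label{Main}
Let $d\geq2$ and $m>0$, and let $G$ be the translation group or, if $d\geq3$, the connected Poincar\'e group. For every deformation $(\A,\alpha)$ of the free net, there are an interaction $\Lag=\sum_{n\geq1}\lambda^nV_n$ and an equivalence $\gamma$ such that
\[
\gamma\A(O)=\A^\Lag(O)\ ,\qquad \gamma\alpha_g\gamma^{-1}=\alpha^\Lag_g
\]
for all double cones $O$ and all $g\in G$. Each $V_n$ is a real polynomial in the field and finitely many of its derivatives. In the Poincar\'e case, it is a Lorentz scalar.
\end{thm}
\begin{proof}
By (D3), $\A$ agrees to order $1$ with the net of the zero interaction. Suppose that, after an equivalence, $\A$ agrees to order $n$ with $\A^{\Lag_n}$, where $\Lag_n=\sum_{j<n}\lambda^jV_j$. By Lemmas~\ref{Primitive} and~\ref{Class}, the difference cocycle has a class in $H^1(\g,\Hl)$. By Lemma~\ref{Cohomology}, this is $[h^{V_n}]$ for an invariant density $V_n$.

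Put $\Lag_{n+1}:=\Lag_n+\lambda^nV_n$. By Lemma~\ref{Variation} and additivity, the difference cocycle of $\A$ and $\A^{\Lag_{n+1}}$ has class zero. By Lemma~\ref{Class}, it is the coboundary of a continuous $*$-derivation $Y_n$ of $\W$. So, $\exp(-\lambda^nY_n)$ carries $\A$ to a deformation that agrees with $\A^{\Lag_{n+1}}$ to order $n+1$.

The product
\[
\gamma:=\cdots\exp(-\lambda^2Y_2)\exp(-\lambda Y_1)
\]
converges $\lambda$-adically to an equivalence. By (S1), $\A^\Lag$ agrees with $\A^{\Lag_n}$ to order $n$. Hence $\gamma\A$ and $\A^\Lag$ agree to every order. They are equal, because their algebras are $\lambda$-adically closed.
\end{proof}

Definition~\ref{Deformation} also makes sense modulo $\lambda^2$, and this defines a \emph{first order deformation}. The step $n=1$ above uses nothing more.

\begin{thm}
\label{First}
The map $V\mapsto\A^{\lambda V}$ is a bijection from invariant densities, modulo those that are trivial, to equivalence classes of first order deformations.
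\end{thm}
\begin{proof}
It is onto by the first step of the previous proof. The nets of $\lambda V$ and $\lambda V'$ are equivalent modulo $\lambda^2$ if and only if their difference cocycle is a coboundary. By Lemmas~\ref{Class} and~\ref{Variation}, this means that $[h^{V-V'}]=0$. By Lemma~\ref{Cohomology}, this holds if and only if $V-V'$ is trivial.
\end{proof}

\begin{remark}
In momentum space, a density of degree $j$ on solutions is a symmetric polynomial in $j$ on-shell momenta, and a divergence lies in the ideal generated by the total momentum. So, first order deformations of the net correspond exactly to polynomial contact amplitudes. It is a consequence of Theorem~\ref{First} that every first order deformation extends to all orders.
\end{remark}

\section{Conclusions}
For the massive scalar field, the formal deformations of the net of observables are exactly the Lagrangian ones (Thms.~\ref{Existence} and~\ref{Main}). The Lagrangian is not part of the data. It is reconstructed, one order at a time, from the relative positions of the local algebras and from the action of the symmetry group.

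Each hypothesis has a specific role. Locality makes the displacement of the algebras a closed form, defined away from the diagonal. Continuity for a single double cone, moved around by translations, makes this form extendable (Lem.~\ref{Estimate}). This is the step that excludes interactions with infinitely many derivatives at a fixed order. Covariance then produces a Hamiltonian density (Lem.~\ref{Class}), and it also smooths a sharp time quadratic form into a derivation of the algebra.

The theorem has limits. It concerns formal power series and says nothing about convergence. It keeps the quasilocal algebra fixed, so it does not cover deformations of the product on that algebra. In dimension 2, the Lorentz algebra is not semisimple, and only the statement for translations has been proved.

Gauge theories are the natural next case. There the Cauchy data are constrained and cannot be cut into small pieces, so the construction of the kernels \eqref{Kernel} would have to be replaced by a homological one.

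\end{document}
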